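# A short proof of the Bjerklöv–Jäger mode-locking theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a quasiperiodically forced circle homeomorphism. Bjerklöv and Jäger proved that its fibred rotation number is strictly monotone unless $f$ has a $p,q$-invariant strip, and that mode-locking forces a trapping annulus. We derive both theorems from one continuous Lyapunov function, given by an explicit formula. The proof uses no classification theorem, invariant measures or structure theory of strips. It also shows that a plateau of the rotation number has length at most $1/(pq)$.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\omega$ be irrational. Let $f(\theta,x)=(\theta+\omega,f_\theta(x))$ be a homeomorphism of $\mathbb T^2$ homotopic to the identity. Fix a lift $F:\mathbb R^2\to\mathbb R^2$ with first coordinate $\theta+\omega$.

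For $z=(\theta,x)\in\mathbb R^2$ and $s\in\mathbb R$, write $\pi z=x$ and $z+s=(\theta,x+s)$. *Periodic* means $\mathbb Z^2$-periodic. Thus $\pi F$ is increasing in $x$, and $\pi F-\pi$ is periodic. Put $F_\varepsilon z=Fz+\varepsilon$. The fibred rotation number
$$\rho(F_\varepsilon)=\lim_{n\to\infty}\tfrac1n\,\pi F_\varepsilon^n z$$
exists and is independent of $z$ [He]. It is nondecreasing in $\varepsilon$.

The rotation number is *strictly monotone at $f$* if $\rho(F_\varepsilon)\ne\rho(F)$ for all $\varepsilon\neq0$. The map $f$ is *mode-locked* if $\rho(F_\varepsilon)$ is constant near $\varepsilon=0$.

A *$p,q$-invariant strip* [JK, Definition 3.7] is a union of $p$ disjoint compact connected sets, cyclically permuted by $f$, each of which meets every fibre $\{\theta\}\times\mathbb T$ in exactly $q$ disjoint closed arcs. Arcs may be points.

For coprime integers $q\ge1$ and $k$, a *$(q,k)$-curve* is the graph of a continuous $\gamma:\mathbb R\to\mathbb R$ with $\gamma(\theta+q)=\gamma(\theta)+k$ that is disjoint from its translates by $\mathbb Z^2\setminus\mathbb Z(q,k)$. It projects to a simple closed curve in $\mathbb T^2$.

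**Theorem.** *Suppose that $\rho(F_b)=\rho(F)=:\rho$ for some $b\ne0$. Then:*

1. *There are integers $k,l$ and $p,q\geq1$, with $\gcd(k,q)=\gcd(l,p)=1$, such that*
$$\rho=\frac kq\,\omega+\frac l{pq}\qquad\text{and}\qquad |b|\le\frac1{pq}.$$
2. *The map $f$ has a $p,q$-invariant strip.*
3. *Some positive iterate of $G=F^{pq}-l$ maps some $(q,k)$-curve strictly below itself if $b>0$, and strictly above itself if $b<0$.*
4. *If $f$ is mode-locked, then some iterate of $f$ maps a closed annulus, bounded by two continuous curves, into its own interior.*

Parts 1 and 2 give Theorem A of [BJ]: the rotation number is strictly monotone at $f$ if $f$ has no invariant strip, or if $1,\omega,\rho$ are rationally independent. The latter statement answered a question of Herman [He, §5.18]. Part 4 is Theorem B of [BJ]. Part 3 with $\rho=0$ is their one-sided result, Proposition 4.1. Statement numbers refer to the arXiv versions.

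### Previous work

The only proof I know of these results is the original one. Later work such as [WZJ, Z] quotes them from [BJ]. The recent formula of [DGK] expresses increments of the rotation number through invariant measures, but does not construct strips or annuli.

The proof of Theorem A in [BJ] rests on the Jäger–Stark classification [JS] and on the deviation theorem of [SFGP]. It treats unbounded deviations and the semi-conjugate case separately, the latter by fibre measures and the ergodic theorem.

The proof of Theorem B adds minimal strips, Stark's pinching theorem [St], and a dichotomy between transitivity and wandering sets. It then constructs a curve from a wandering set, in three cases, and runs an induction through a sequence of strips, again in three cases.

### What is new

The contribution is a proof that replaces all of this by one construction. A plateau of the rotation number yields a *continuous* function $H$ satisfying
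$$H(Fz+a)\le H(z)+\rho\qquad\text{for some }a>0.$$
The orbits along which $H$ advances by exactly $\rho$ form the invariant strips. The required curves are found next to the level sets that avoid these orbits. Besides the existence of the rotation number, the only dynamical input is Kronecker's theorem on torus translations.

The bound $|b|\le 1/(pq)$ is a by-product. It is not in [BJ], and I have not seen it elsewhere for forced maps.

Three ideas are borrowed. Steps 1 and 2 below adapt the comparison argument of [BJ, Lemma 3.1], and are proved here in full. The supremum in Step 3 is the usual way to solve a cohomological inequality. Averaging over a monotone family of perturbations to gain continuity is Hawking's device for constructing time functions on stably causal spacetimes [Ha].

Conjugating by $(\theta,x)\mapsto(\theta,-x)$ reverses the signs of $b,\rho,k,l$ and exchanges "above" and "below". **We therefore assume $b>0$ in proving parts 1–3.** Fix any $a\in(0,b)$.

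## 2. The Lyapunov function

**Lemma 1.** *There is a continuous $H:\mathbb R^2\to\mathbb R$, nondecreasing in $x$, such that $H-\pi$ is periodic and*
$$H(Fz+a)\le H(z)+\rho\qquad\text{for all }z.\tag{1}$$

*Proof.* **Step 1: comparison.** Given $\eta>0$, choose $\delta=\delta(\eta)>0$ such that $|z-z'|<\delta$ implies $|\pi Fz-\pi Fz'|\le\eta$. Then
$$\pi F_{\varepsilon-\eta}^n z'\le\pi F_\varepsilon^n z\qquad\text{whenever }|z-z'|<\delta,\ n\ge1,\ \varepsilon\in\mathbb R.\tag{2}$$
This is clear for $n=1$. Suppose the two $n$th iterates are $(\theta',x')$ and $(\theta,x)$, with $x'\le x$. We still have $|\theta-\theta'|<\delta$, so
$$\pi F(\theta',x')\le\pi F(\theta',x)\le\pi F(\theta,x)+\eta.$$
This is the inductive step.

**Step 2: an upper bound.** Fix $a'\in(a,b)$ and put
$$D^n_\varepsilon=\pi F_\varepsilon^n-\pi-n\rho=\sum_{i=0}^{n-1}D^1_\varepsilon\circ F_\varepsilon^i .$$
This function is periodic. It varies by at most $1$ on each vertical line, because $F^n_\varepsilon$ acts there as a lift of a circle homeomorphism.

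For each $n\geq 1$ we have $D_b^n\le1$ at some point, since otherwise $\rho(F_b)\ge\rho+1/n$. Hence $D_b^n\le2$ on a whole vertical line. By (2), $D^n_{a'}\le2$ over an interval of $\theta$'s of length $2\delta(b-a')$.

Every orbit of the rotation by $\omega$ enters this interval, modulo $1$, within $J$ steps, where $J$ depends only on its length. The sum above gives
$$|D_{a'}^n\circ F_{a'}^j-D_{a'}^n|\le 2j\|D^1_{a'}\|_\infty.$$
Therefore $D_{a'}^n\le 2+2J\|D_{a'}^1\|_\infty$ everywhere, for every $n\geq1$.

**Step 3: averaging.** For $0\le\varepsilon\le a'$ define
$$h_\varepsilon(z)=\sup_{n\ge1}\big(\pi F_\varepsilon^nz-n\rho\big),\qquad\text{and put}\qquad H(z)=\frac1{a'-a}\int_a^{a'}h_\varepsilon(z)\,d\varepsilon .$$
The function $h_\varepsilon(z)$ is nondecreasing in $\varepsilon$ and in $x$. The difference $h_\varepsilon-\pi$ is periodic, bounded below by $\min D_0^1$, and bounded above by Step 2. So there is a constant $C$ with $|h_\varepsilon-\pi|\le C$ for all $\varepsilon\in[0,a']$. Thus $H$ is well defined and nondecreasing in $x$, and $H-\pi$ is periodic.

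For $\varepsilon\in[a,a']$ we have
$$h_\varepsilon(Fz+a)\le h_\varepsilon(F_\varepsilon z)\le h_\varepsilon(z)+\rho.$$
Integration gives (1).

Finally, let $0<\eta\le a$ and $|z-z'|<\delta(\eta)$. By (2), $h_\varepsilon(z)\ge h_{\varepsilon-\eta}(z')$. Hence
$$H(z)\ \ge\ \frac1{a'-a}\int_{a-\eta}^{a'-\eta}h_\varepsilon(z')\,d\varepsilon\ \ge\ H(z')-\frac{2C\eta}{a'-a}.$$
Exchanging $z$ and $z'$ shows that $H$ is continuous. ∎

## 3. The equality set

The function $g=H+\rho-H\circ F$ is continuous and periodic. It is nonnegative by (1) and the monotonicity of $H$. Put
$$S_n=\sum_{i=0}^{n-1}g\circ F^i=H+n\rho-H\circ F^n.\tag{3}$$
Since $H-\pi$ is bounded, $S_n/n\to0$ pointwise. Define
$$\Phi(\theta,x)=(\theta,H(\theta,x)),\qquad R(\theta,x)=(\theta+\omega,x+\rho).$$
The functions $g,S_n$ and the maps $\Phi,R$ descend to $\mathbb T^2$, where we use the same letters. Note that $\Phi(fz)=R\Phi(z)$ whenever $g(z)=0$. Let
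$$K=\{z\in\mathbb T^2: g(f^nz)=0\text{ for all }n\in\mathbb Z\}.$$
The set $K$ is compact and $f$-invariant, so $\Phi(K)$ is compact and $R$-invariant.

**Lemma 2.**

- (a) *If $\Lambda\subset\mathbb T^2$ is compact, $R$-invariant and disjoint from $\Phi(K)$, then $S_N>0$ on $\Phi^{-1}(\Lambda)$ for all large $N$.*
- (b) *$K$ is nonempty.*
- (c) *$\Phi(K)$ has at most $1/a$ points in each fibre.*
- (d) *For each $w\in\Phi(K)$, the set $K\cap\Phi^{-1}(w)$ is a closed arc in a fibre.*

*Proof.* (a) The compact sets $\Phi^{-1}(\Lambda)\cap\{S_N=0\}$ decrease with $N$. If none is empty, some $z\in\Phi^{-1}(\Lambda)$ has $g(f^nz)=0$ for all $n\ge0$. Then $\Phi(f^nz)=R^n\Phi(z)\in\Lambda$ for all $n\geq0$. Any subsequential limit of $f^nz$ as $n\to\infty$ lies in $K\cap\Phi^{-1}(\Lambda)$, a contradiction.

(b) Otherwise (a) applies to $\Lambda=\mathbb T^2$, so $\min S_N>0$ for some $N$. Then $S_{jN}\ge j\min S_N$, contradicting $S_n/n\to0$.

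(c) If $z\in\mathbb R^2$ lies over $K$, then (1) and $g(F^{-1}z)=0$ give
$$H(z)\le H(z+a)\le H(F^{-1}z)+\rho=H(z).$$
So for each $w\in\Phi(K)$, the set $\Phi^{-1}(w)$ contains an arc of length $a$ in the fibre of $w$. Different points $w$ give disjoint arcs.

(d) Let $\hat w\in\mathbb R^2$ be a lift of $w$. The set in question is the projection of
$$\bigcap_{n\in\mathbb Z}F^{-n}\big(\Phi^{-1}(R^n\hat w)\big)\subset\mathbb R^2 .$$
Since $H$ is continuous and nondecreasing in $x$, with $H(z+1)=H(z)+1$, every term is a compact segment of length less than $1$ in the vertical line through $\hat w$. So is their nonempty intersection. ∎

## 4. Proof of the theorem

### Part 1: the rational relation

By Lemma 2(b) and (c), $\Phi(K)$ is a nonempty proper compact $R$-invariant subset of $\mathbb T^2$. By Kronecker's theorem, $1,\omega,\rho$ are rationally dependent. As $\omega$ is irrational, we can write uniquely
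$$q\rho-k\omega=l/p,\qquad p,q\ge1,\quad\gcd(k,q)=\gcd(l,p)=1 .$$

For $t\in\mathbb T$ let $C_t=\{(\theta,x)\in\mathbb T^2:qx-k\theta=t\}$. This is a circle meeting every fibre in $q$ points, and $R(C_t)=C_{t+l/p}$. The map $R^p$ rotates $C_t$ without periodic points, so all its orbits in $C_t$ are dense. Hence
$$\Phi(K)=\bigcup_{t\in E}C_t$$
for a nonempty set $E\subset\mathbb T$ with $E+l/p=E$. By Lemma 2(c), $E$ is finite and
$$pq\le q\,\#E\le1/a.$$
The integers $p,q$ do not depend on $a$, and $a\in(0,b)$ was arbitrary. Thus $b\le1/(pq)$.

### Part 2: the strip

For $t\in E$ let $A_t=K\cap\Phi^{-1}(C_t)$. These sets are compact and pairwise disjoint, and $f(A_t)=A_{t+l/p}$. By Lemma 2(d), $A_t$ meets each fibre in $q$ disjoint closed arcs. It is connected, because it is compact and $\Phi$ maps it onto the connected set $C_t$ with connected point preimages. Therefore
$$A=\bigcup_{j=0}^{p-1}A_{t+jl/p}$$
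is a $p,q$-invariant strip.

### Part 3: the curve

On $\mathbb R^2$ put $L(\theta,x)=qH(\theta,x)-k\theta$. On each vertical line, $L$ is nondecreasing and takes all real values. By periodicity and (3),
$$L\big(z+(u,v)\big)=L(z)+qv-ku\quad(u,v\in\mathbb Z),\qquad L\circ G^n=L-qS_{npq}\le L.\tag{4}$$

Choose $c\in\mathbb R$ with $c\bmod1\notin E$. Apply Lemma 2(a) to $\Lambda=\bigcup_{j=0}^{p-1}C_{c+jl/p}$. It gives $n\geq1$ such that $S_{npq}>0$ on $\{L=c\}$. With $P=G^n$, we conclude from (4) that
$$L(z)\le c\ \Longrightarrow\ L(Pz)<c.\tag{5}$$

Consider the open set
$$W=\{z\in\mathbb R^2:\ c-1<L(z)<c<L(P^{-1}z)\}.$$
It is invariant under translation by $(q,k)$, and its vertical sections are intervals. They are nonempty. Indeed, let $z$ be the lowest point of a vertical line with $L(z)=c$. Then $L(P^{-1}z)>c$ by (5), so the points just below $z$ lie in $W$.

In the coordinates $(\theta\bmod q,\ x-k\theta/q)$, the open set $W$ admits a constant section near each $\theta$. Patch these sections by a partition of unity on $\mathbb R/q\mathbb Z$. Since intervals are convex, we obtain a continuous $\gamma$ with graph in $W$ and $\gamma(\theta+q)=\gamma(\theta)+k$.

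A translation in $\mathbb Z^2\setminus\mathbb Z(q,k)$ changes $L$ by a nonzero integer, so it moves $W$ off itself. Hence $\gamma$ is a $(q,k)$-curve.

Finally, $L\circ P^{-1}$ is nondecreasing in $x$, greater than $c$ on $\gamma$, and less than $c$ on $P(\gamma)$. So $P(\gamma)$ lies strictly below $\gamma$.

### Part 4: the annulus

Suppose $f$ is mode-locked. Apply part 3 with both signs of $b$ and pass to a common iterate $P=G^n$. We obtain $(q,k)$-curves with
$$P(\gamma^+)<\gamma^+\qquad\text{and}\qquad P(\gamma^-)>\gamma^-.$$
Their integer translates satisfy the same inequalities.

Any two curves satisfying these two inequalities are disjoint. To see this, put $\alpha=npq\,\omega$. Since $P$ preserves the vertical order,
$$\gamma^-(\theta)\le\gamma^+(\theta)\ \Longrightarrow\ \gamma^-(\theta+\alpha)<\gamma^+(\theta+\alpha).$$
So the closed set $\{\gamma^-\le\gamma^+\}\subset\mathbb R/q\mathbb Z$ is forward invariant under an irrational rotation. It is therefore empty or the whole circle. In the second case, the implication gives $\gamma^-<\gamma^+$ everywhere.

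Let $\tau$ be translation by an integer vector $(u,v)$ with $qv-ku=1$. This vector and $(q,k)$ generate $\mathbb Z^2$. The curves $\tau^j\gamma^-$, $j\in\mathbb Z$, are disjoint from one another and from $\gamma^+$. Since $\tau$ raises the coordinate $x-k\theta/q$ by $1/q$, they increase with $j$ from $-\infty$ to $+\infty$. Replacing $\gamma^-$ by one of them, we may assume
$$\gamma^-<\gamma^+<\tau\gamma^- .$$

The closed band $B$ between $\gamma^-$ and $\gamma^+$ is then disjoint from $\tau^jB$ for all $j\ne0$, so it projects to a closed annulus in $\mathbb T^2$. We have $P(B)\subset\operatorname{int}B$, and $P$ is a lift of $f^{npq}$. This proves the theorem. ∎

## 5. Remarks

**Monotone families.** Let $F,F'$ be lifts of two forced maps over the same rotation, with $\pi F<\pi F'$ everywhere and $\rho(F)=\rho(F')$. By compactness, $\pi F_b\le\pi F'$ for some $b>0$, so the theorem applies to $F$. This gives Corollary A of [BJ].

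**The width bound.** For each $d\geq1$, the bound $1/d$ for plateaus with $pq=d$ is optimal. Let $\psi$ be an increasing lift of a circle homeomorphism such that the range of $\psi-\mathrm{id}$ has length close to $1$. Put
$$F(\theta,x)=\Big(\theta+\omega,\ \frac{\psi(dx)+1}{d}\Big).$$
Then $\rho(F_\varepsilon)=1/d$ whenever $\psi+d\varepsilon$ has a fixed point. These $\varepsilon$ form an interval of length close to $1/d$.

**The other definition of a strip.** In [JS], a strip is defined by requiring its complement to consist of open tubes containing curves. The two definitions agree [JK, Remark 3.8], and for our set $A$ the tubes can be seen directly. The lift of $A$ is the union of the vertically ordered closed sets
$$\{z\text{ over }K: L(z)=t+j/p\},\qquad j\in\mathbb Z.$$
The map $F$ shifts $j$ by $l$, and translation by $(u,v)$ shifts it by $p(qv-ku)$. The open gaps between consecutive sets are permuted in the same way. The $j$th gap contains $\{t+j/p<L<t+(j+1)/p\}$, which contains a $(q,k)$-curve by the patching argument of part 3.

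**Several frequencies.** Lemmas 1 and 2 hold, with the same proofs, over any minimal translation of $\mathbb T^m$ by $(\omega_1,\dots,\omega_m)$. So a plateau there also forces $1,\omega_1,\dots,\omega_m,\rho$ to be rationally dependent.
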